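# An elementary proof that Inoue surfaces of type $S_M$ are essentially saturated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moosa, Moraru and Toma proved that an Inoue surface $X$ of type $S_M$ is essentially saturated but not of Kähler type. The known proofs use the Zilber trichotomy to reduce from $X^n$ to $X^2$, and then deform normalised correspondences. We give a short direct proof that treats all $n$ at once. Outside a set of codimension at least two, a subvariety of $X^n$ lifts to a graph in the universal cover, and Liouville's theorem shows that only the constant coordinates of this graph can move. A final section proves compactness of the remaining irreducible components of the Douady space of $X^n$, those with no reduced irreducible member.

## 1. Introduction

A *subvariety* is an irreducible closed analytic subset, with its reduced structure. A compact complex manifold $X$ is *of Kähler type* if it is a holomorphic image of a compact Kähler manifold. It is *essentially saturated* [Mo] if there are countably many analytic subsets of powers of $X$ from which every analytic subset of every $X^n$ is first-order definable with parameters. We write $D(V)$ for the Douady space of $V$, and $[A]\in D(V)$ for the point given by a compact subspace $A$.

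A subvariety of $X^n$ is *nondegenerate* if no coordinate $X^n\to X$ is constant on it. The point $X^0$ counts as nondegenerate. Up to a permutation of the coordinates, every subvariety of $X^n$ has the form $Y_0\times\{a\}$, with $Y_0\subseteq X^{n-k}$ nondegenerate and $a\in X^k$.

**Theorem A.** *Let $X$ be an Inoue surface of type $S_M$.*

*(a) $X$ is not of Kähler type.*

*(b) Each $X^n$ has only countably many nondegenerate subvarieties. Hence $X$ is essentially saturated.*

*(c) If $Y_0\subseteq X^{n-k}$ is a nondegenerate subvariety, then $a\mapsto[Y_0\times\{a\}]$ is an isomorphism of $X^k$ onto a connected component of $D(X^n)$. Hence every irreducible component of $D(X^n)$ that contains the point of a subvariety is compact.*

Theorem A contains the main theorem as it is proved in [MMT]. The abstract of [MMT] speaks of all irreducible components, although the body treats only those in (c). We prove that statement too.

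**Theorem B.** *For every $n\ge0$, every irreducible component of $D(X^n)$ is compact.*

### Previous proofs

Fujiki [Fu] proved that the Douady space of a space of Kähler type has compact irreducible components. Moosa [Mo] showed that $X$ is essentially saturated exactly when every subvariety of every $X^n$ lies in a compact component, and asked for an example not of Kähler type.

The proof in [MMT] has two halves.

1. The problem is reduced to $n=2$ by model theory. This uses Scanlon's classification of non-trivial strongly minimal compact complex manifolds [PS, Proposition 5.1], which rests on the Zilber trichotomy.
2. For $n=2$, the universal family is normalised. Purity of the branch locus and the classification of surfaces with $b_1=1$, $b_2=0$ show that its general fibre is an Inoue surface of type $S_M$. The vanishing of $H^0$ and $H^1$ of its tangent sheaf and Kodaira–Spencer theory finish the argument.

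The simplest later proof I know is that of Moosa and Toma [MT], combined with [MP]. It also covers Oeljeklaus–Toma manifolds without proper positive-dimensional subvarieties. It identifies finite covers directly, and replaces the vanishing of $H^1$ by a rigidity theorem for holomorphic maps. It still needs the trichotomy, normalisation in families, purity and deformation theory.

### What is new

The proof of Theorem A in §§2–4 uses none of those tools and makes no reduction to $n=2$. One short rigidity lemma (Lemma 4) gives both (b) and (c). Essential saturation is read off from its definition, without Douady spaces or Moosa's criterion. Part (c) also shows that the components in question are reduced and meet no other component.

Some ingredients are borrowed. Lemma 1 uses the exact semipositive form of [OV, Ve] and a monodromy argument found in [OVV, §4]. Lemma 3 adapts the classical argument that $(\mathbb H\times\mathbb C)/\Lambda$ has only constant holomorphic functions; see [In] and [OT, Lemma 2.4]. The principle that absence of divisors prevents branching is already used in [MMT].

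Besides Remmert's proper mapping theorem and basic dimension theory, Theorem A needs the following standard facts. For the first two see [GR] and [Ch]; for the third see [Do] and [CP].

* **(F1)** Let $p:Y\to N$ be a holomorphic surjection from a reduced irreducible compact space to a manifold of the same dimension. Outside some proper analytic subset of $N$, it is a connected finite unramified covering.
* **(F2)** Removing an analytic subset of codimension at least $2$ from a connected complex manifold does not change its fundamental group. Holomorphic functions extend across such a subset.
* **(F3)** The Zariski tangent space of $D(V)$ at $[Y]$ is $\operatorname{Hom}(\mathcal I_Y,\mathcal O_Y)$. This fact is used only for (c).

## 2. Three lemmas on the surface

We recall the construction in [In]. Let $M\in SL_3(\mathbb Z)$ have eigenvalues $\alpha>1$, $\beta$, $\bar\beta$, with $\beta\notin\mathbb R$. Then $|\beta|<1$. Choose a real eigenvector $(a_i)$ for $\alpha$ and an eigenvector $(b_i)$ for $\beta$. The three vectors $(a_i,b_i)$ generate a lattice $\Lambda\subset\mathbb R\times\mathbb C$, which is preserved by $g=\operatorname{diag}(\alpha,\beta)$. Put
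$$U=\mathbb H\times\mathbb C=\{(w,z):\operatorname{Im}w>0\},\qquad \Gamma=\{u\mapsto g^mu+\lambda:\ m\in\mathbb Z,\ \lambda\in\Lambda\}.$$
The group $\Gamma$ acts freely, properly discontinuously and cocompactly on $U$, and $X=U/\Gamma$.

Let $L:\Gamma\to\langle g\rangle$ be the linear part. Its kernel is $\Lambda$. We shall use two observations.

* For $m\neq0$, the matrix $g^m-1$ is invertible.
* The projection $\Lambda\to\mathbb R$ is injective, and therefore has dense image. Indeed, if $(0,b)\in\Lambda$, then the lattice points $(0,\beta^mb)$ tend to $0$, so $b=0$.

**Lemma 1.** *Every holomorphic map $h$ from a connected compact Kähler manifold $K$ to $X$ is constant.*

*Proof.* Let $\kappa$ be the Kähler form, and assume $d=\dim K>0$. Write $w=x+iy$. The form $dx/y$ is $\Gamma$-invariant, so the semipositive $(1,1)$-form
$$\omega=\frac{dx\wedge dy}{y^2}=d\Big(\frac{dx}{y}\Big)$$
is exact on $X$. By Stokes' theorem $\int_Kh^*\omega\wedge\kappa^{d-1}=0$, so $h^*\omega=0$. Thus a lift $\tilde h:\tilde K\to U$ to universal covers has constant first coordinate $w_0\in\mathbb H$.

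An equation $\alpha^mw_0+a=w_0$ with $a$ real forces $m=0$ and $a=0$. So only the identity of $\Gamma$ preserves $\{w_0\}\times\mathbb C$. Hence $\tilde h$ descends to a holomorphic map $K\to U\subset\mathbb C^2$, which is constant. ∎

This proves **Theorem A(a)**. Applied to the normalisation of a curve, it also recovers Inoue's result that $X$ contains no curves.

**Lemma 2.** *Every subvariety $Y\subseteq X^n$ has even dimension $2r$, and some coordinate projection maps $Y$ onto $X^r$. In particular, proper analytic subsets of powers of $X$ have codimension at least $2$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $Y'$ be the image of $Y$ in $X^{n-1}$. The fibres of $Y\to Y'$ are analytic subsets of $X$, so they have dimension $0$ or $2$. If $\dim Y=\dim Y'$, use the coordinates that work for $Y'$. Otherwise $\dim Y=\dim Y'+2$, so $Y=Y'\times X$, and we add the last coordinate. ∎

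**Lemma 3.** *Let $B\subsetneq X^r$ be analytic, let $\Omega\subseteq U^r$ be the preimage of $X^r\setminus B$, and let $G\le\Gamma^r$ have finite index. Every holomorphic function $h$ on $\Omega$ that is invariant under the commutator subgroup $[G,G]$ is constant.*

*Proof.* By Lemma 2 and (F2), $h$ extends to an invariant function on $U^r$. Choose $m\geq1$ such that $G$ contains all $m$-th powers in $\Gamma^r$. Taking commutators of $(g^m,\dots,g^m)$ with the translations in $(m\Lambda)^r$, we find that $[G,G]$ contains $\Lambda_1^r$, where
$$\Lambda_1=m(g^m-1)\Lambda .$$
This is again a lattice in $\mathbb R\times\mathbb C$ with dense projection to $\mathbb R$.

Each slice of $U^r$ on which all the $\operatorname{Im}w_i$ are fixed is compact modulo $\Lambda_1^r$, so $h$ is bounded on it. By Liouville's theorem, $h$ does not depend on $z_1,\dots,z_r$. It is then a holomorphic function on $\mathbb H^r$ invariant under a dense subgroup of $\mathbb R^r$, so it is constant. ∎

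## 3. Subvarieties lift to rigid graphs

Let $Y\subseteq X^n$ be a subvariety of dimension $2r$. By Lemma 2, we can order the coordinates so that the projection $p$ to the first $r$ factors maps $Y$ onto $X^r$. By (F1), there is an analytic $B\subsetneq X^r$ such that
$$p:\ Y^\circ=Y\setminus p^{-1}(B)\longrightarrow X^r\setminus B$$
is a connected finite unramified covering. The set $Y^\circ$ is smooth and dense in $Y$.

Let $\Omega\subseteq U^r$ be the preimage of $X^r\setminus B$. By Lemma 2 and (F2), $\Omega$ is simply connected. It is therefore the universal cover of $X^r\setminus B$, and $Y^\circ=\Omega/G$ for a subgroup $G\le\Gamma^r$ of finite index. The map $\Omega\to Y^\circ\subseteq X^n$ lifts to a holomorphic map
$$\Omega\to U^n,\qquad u\mapsto\big(u,f_1(u),\dots,f_{n-r}(u)\big).$$
For $\gamma\in G$, the maps $f_j\circ\gamma$ and $f_j$ lift the same map to $X$. So there are homomorphisms $\rho_j:G\to\Gamma$ with
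$$f_j(\gamma u)=\rho_j(\gamma)\big(f_j(u)\big)\qquad(\gamma\in G).\tag{1}$$
The coordinate $r+j$ is constant on $Y$ exactly when $f_j$ is constant. We may enlarge $B$ and restrict the $f_j$ without changing $G$ or the $\rho_j$.

**Lemma 4.** *Let $s:\Omega\to\mathbb C^2$ be holomorphic and satisfy*
$$s(\gamma u)=L(\rho_j(\gamma))\,s(u)\qquad(\gamma\in G).\tag{2}$$
*Then $s$ is constant. If $f_j$ is not constant, then $s=0$.*

*Proof.* The homomorphism $L\circ\rho_j$ has abelian image. So $s$ is $[G,G]$-invariant, and hence constant by Lemma 3.

Suppose this constant is nonzero. Each $L(\rho_j(\gamma))$ is a power of $g$ that fixes it, and so is the identity. Thus $\rho_j(G)$ lies in the abelian group $\Lambda$. By (1), $f_j$ is $[G,G]$-invariant, and hence constant by Lemma 3. ∎

## 4. Proof of Theorem A(b) and (c)

**Proof of (b).** To each nondegenerate $Y\subseteq X^n$ attach the following data from §3: the ordering of the coordinates, $r$, $G$ and $(\rho_j)$. There are only countably many possible data, because $\Gamma$ is countable and finite-index subgroups of $\Gamma^r$ are finitely generated.

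Suppose $Y$ and $Y'$ have the same data. Enlarge $B$ so that it serves for both. By (1), the difference $f_j-f_j'$ satisfies (2). Since $f_j$ is not constant, Lemma 4 gives $f_j=f_j'$ for every $j$. Thus $Y^\circ=Y'^\circ$, and $Y=Y'$.

So the powers of $X$ have countably many nondegenerate subvarieties in all. Every analytic subset of $X^n$ is a finite union of sets of the form $Y_0\times\{a\}$, up to permutations of the coordinates. It is therefore definable from the nondegenerate subvarieties $Y_0$, with the points $a$ as parameters. Hence $X$ is essentially saturated. ∎

**Proof of (c).** Let $Y=Y_0\times\{a\}$ with $a\in X^k$, and apply §3 to $Y$. Exactly $k$ of the $f_j$ are constant.

Since $Y$ is reduced and $Y^\circ$ is dense, restriction embeds $\operatorname{Hom}(\mathcal I_Y,\mathcal O_Y)$ in the space of sections of the normal bundle of $Y^\circ$. Since $p$ is a local isomorphism on $Y^\circ$, this bundle is $\bigoplus_j\operatorname{pr}_{r+j}^*T_X$. A section of the $j$-th summand over $Y^\circ=\Omega/G$ is precisely a holomorphic solution of (2). Lemma 4 and (F3) give
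$$\dim T_{[Y]}D(X^n)\le 2k .$$
So a neighbourhood of $[Y]$ in $D(X^n)$ embeds as a closed subspace of an open subset of $\mathbb C^{2k}$.

The product family $(Y_0\times\{a\})_{a\in X^k}$ is flat, and so gives an injective holomorphic map $\varphi:X^k\to D(X^n)$. Near $a$, its composite with the embedding is an injective holomorphic map between manifolds of dimension $2k$, hence a local biholomorphism. The closed subspace therefore contains a neighbourhood of $[Y]$ in $\mathbb C^{2k}$, so its ideal is zero there. Thus $\varphi$ is a local isomorphism at $a$.

Since $a$ was arbitrary, $\varphi$ is an open embedding. Its image is compact and connected, so it is a connected component. ∎

This completes the proof of Theorem A.

## 5. The remaining components

This section proves Theorem B. It has no counterpart in [MMT] or [MT], and nothing above depends on it. We use three general theorems on complex spaces. In them, $V$ is a compact complex manifold and $S$ is a reduced irreducible compact space.

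* **Primary decomposition** [Si]. The ideal of a closed subspace of $V$ is a finite intersection of ideals of *primary* subspaces. Here $A$ is primary if its support $Y$ is irreducible and $\mathcal O_A$ has no nonzero local section supported in a nowhere dense analytic subset of $Y$.
* **Generic flatness** [Fr]. A coherent sheaf on $S\times V$ is flat over the complement of a proper analytic subset of $S$.
* **Flattening** [Hi]. Let $W\subseteq S\times V$ be a closed subspace. There are an analytic $S_0\subsetneq S$, a proper modification $S'\to S$ that is an isomorphism over $S\setminus S_0$, and an $S'$-flat closed subspace of $S'\times V$ that agrees with $W$ over $S\setminus S_0$.

The *image subspace* of a finite holomorphic map $\psi:T\to V$ is the subspace defined by the kernel of $\mathcal O_V\to\psi_*\mathcal O_T$. By a *compact family* we mean a finite holomorphic map $T\to S\times V$, where $S$ is any compact complex space. Its *members* are the image subspaces $A_s$ of the maps $T_s\to V$.

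The next lemma is a standard use of flattening; compare [Fu, §5].

**Lemma 5.** *The Douady points of the members of a compact family $\psi:T\to S\times V$ lie in a compact analytic subset of $D(V)$.*

*Proof.* We use induction on $\dim S$, and may assume that $S$ is reduced and irreducible. Let $W$ be the image subspace of $\psi$, so that there is an exact sequence
$$0\to\mathcal O_W\to\psi_*\mathcal O_T\to\mathcal Q\to0 .$$
Take $S_0$ and $S'$ from the flattening theorem for $W$. Enlarge $S_0$ so that $\mathcal Q$ is flat over $S\setminus S_0$.

For $s\notin S_0$, the sequence stays exact on the fibre over $s$. Finite direct images commute with base change, so $W_s=A_s$. These points $[A_s]$ thus lie in the image of the classifying map $S'\to D(V)$, which is compact and analytic. For the other points, apply the induction hypothesis to $S_0$. ∎

**Lemma 6.** *There are countably many compact families whose members include all closed subspaces of $X^n$.*

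*Proof.* Given finitely many compact families, pull them back to the product of their bases and take the disjoint union. The members of the resulting family are defined by the intersections of the corresponding ideals. By primary decomposition, it therefore suffices to treat primary subspaces.

By Theorem A(b), we may fix an ordering of the coordinates, a nondegenerate $Y_0\subseteq X^{n-k}$ and an integer $m\geq 1$. It is enough to build one compact family containing every primary $A$ whose support has the form $Y=Y_0\times\{a\}$ and for which $\mathcal I_Y^m\subseteq\mathcal I_A$.

*Step 1: the family.* Apply §3 to $Y_0$, obtaining $r$, $B$, $G$, $f=(f_j)$ and $\rho=(\rho_j)$. By (F2), each $f_j$ extends to $U^r$. By the open mapping theorem, its first coordinate still takes values in $\mathbb H$. So $Y_0$ is the image of the compact manifold $U^r/G$, and $p$ is finite on $Y$.

For $u\in U^r$, $c\in U^k$ and sufficiently small $v\in(\mathbb C^2)^{n-r}$, put
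$$\Phi(u,c,v)=\big(u,\ (f(u),c)+v\big)\bmod\Gamma^n\ \in X^n .$$
Let $(\gamma,\delta)\in G\times\Gamma^k$ act on $(u,c)$ in the natural way, and on $v$ by the linear part of $(\rho(\gamma),\delta)$, which is a diagonal matrix. By (1), $\Phi$ is invariant.

Let $R=\mathbb C[v]/(v)^m$, and let $P$ be the set of $G$-invariant proper ideals $J\subset R$. This is a closed algebraic subset of a finite union of Grassmannians, and we give it the reduced structure. Since diagonal matrices commute, $\Gamma^k$ acts on $P$. Let $Z\subseteq P\times(\mathbb C^2)^{n-r}$ be the tautological subspace, with fibres $Z_J=\operatorname{Spec}R/J$. Set
$$S=(U^k\times P)/\Gamma^k,\qquad T=(U^r\times U^k\times Z)/(G\times\Gamma^k).$$
Both spaces are compact. The projection and $\Phi$ give a map $T\to S\times X^n$, which is finite because $T\to S\times X^r$ is finite. The fibre over the class $s$ of $(c,J)$ is $T_s=(U^r\times Z_J)/G$.

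*Step 2: the equations of $A$ have constant coefficients.* (A similar argument for tangent bundles appears in [OVV, §5].) Let $A$ be as above, and let $c\in U^k$ lift $a$. Enlarge $B$ so that the coherent sheaf $p_*\mathcal O_A$ is locally free outside $B$.

The map $\Phi(\cdot,c,\cdot)$ is a local biholomorphism, and near $\Omega\times\{0\}$ it pulls $Y$ back to $\{v=0\}$. There it pulls $A$ back to a $G$-invariant subspace $\tilde A\subseteq\Omega\times\operatorname{Spec}R$. The quotient $\tilde A/G$ is the part of $A$ over $X^r\setminus B$. As an $\mathcal O_\Omega$-module, $\mathcal E=\mathcal O_{\tilde A}$ is a quotient of $\mathcal O_\Omega\otimes R$. It is locally free, being locally a direct summand of $p_*\mathcal O_A$.

Choose monomials in $v$ that form a basis of $\mathcal E$ at one point. The set where they fail to be a basis is the zero set of a determinant, so it is empty or a hypersurface. It is $G$-invariant, because $G$ multiplies each monomial by scalars. If it were nonempty, its image in $X^r\setminus B$ would be a hypersurface. Since $\operatorname{codim}B\ge2$, the closure of that image would be a hypersurface of $X^r$ by the Remmert–Stein theorem. This contradicts Lemma 2. So the chosen monomials form a basis everywhere.

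Expand any monomial in this basis. The coefficients are holomorphic on $\Omega$. They are $[G,G]$-invariant, since $[G,G]$ acts trivially on $v$, so they are constant by Lemma 3. Therefore the kernel of $\mathcal O_\Omega\otimes R\to\mathcal E$ is $\mathcal O_\Omega\otimes J$ for a linear subspace $J\subset R$. This $J$ is a proper $G$-invariant ideal, because the kernel is one. Thus $\tilde A=\Omega\times Z_J$ with $J\in P$.

*Step 3: $A$ is a member.* Let $s$ be the class of $(c,J)$. By Step 2, $A$ and $A_s$ agree over $X^r\setminus B$. Neither $\mathcal O_A$ nor $\mathcal O_{A_s}$ has a nonzero local section supported over $B$. For $A$ this holds because $A$ is primary. For $A_s$ it holds because $\mathcal O_{A_s}\subseteq\Phi_*\mathcal O_{T_s}$ and $T_s$ is locally $U^r\times Z_J$. So a local holomorphic function belongs to either ideal exactly when it does so outside $p^{-1}(B)$. Hence $A=A_s$. ∎

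**Proof of Theorem B.** By Lemmas 5 and 6, $D(X^n)$ is a countable union of compact analytic subsets. Let $D$ be an irreducible component. By Baire's theorem, one of these subsets contains a nonempty open subset of $D$. Since $D$ is irreducible, that subset contains all of $D$. So $D$ is compact. ∎
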